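\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Fq{{\mathbb F}_q}
\def\EE{{\mathbb E}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\e{{\varepsilon}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Decoding of Grassmann and Schubert Codes]{Schubert Cells, Weighted Votes and the Decoding of Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grassmann code, Schubert code, Schubert cell, decoding, list decoding}

\begin{abstract}
We study the decoding problem for the linear codes that arise from Grassmannians
and their Schubert subvarieties over a finite field. The minimum distance of these
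codes has long been known, but efficient decoders reaching half of it have been
found only in special cases. We give a deterministic algorithm, of almost linear
complexity in the length, which decodes every Grassmann code, Schubert code and
affine Grassmann code up to half its minimum distance. We also prove that the list
decoding radius of Grassmann codes is the full minimum distance $d$: the number
of codewords in a ball of radius $(1-\e)d$ is bounded in terms of $\e$ alone,
whatever the field and the Grassmannian, and these codewords can be found in
polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a prime power $q$ and a linear code $C\subseteq\Fq^n$. We write $\Vert x\Vert$
for the {\em weight} of $x\in\Fq^n$, that is, its number of nonzero coordinates,
and $d$ for the least weight of a nonzero codeword. Suppose a codeword $c$ is sent
and a word $R$ arrives in which some coordinates have been altered ({\em errors})
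and some are blank ({\em erasures}). We shall call
$$
\tau = 2\,(\text{number of errors}) + (\text{number of erasures})
$$
the {\em defect} of $R$ relative to $c$. If $\tau<d$, then $R$ determines $c$, and
the {\em unique decoding problem} is to compute $c$ efficiently. In the absence
of erasures, this means correcting $\lfloor (d-1)/2\rfloor$ errors. When there are
more errors, one asks for the list of all codewords within a given distance of $R$.
The {\em list decoding problem} is to find how large this distance can be while the
list stays short, and to compute the list. We measure complexity in {\em steps},
a step being a memory access or an operation in $\Fq$ or on integers of
$O(\log n)$ bits.

The codes of interest here are defined as follows. Let $V=\Fq^m$ have the basis
$e_1,\dots,e_m$, let $A_j$ be the span of $e_1,\dots,e_j$, and let $G_\ell(V)$ be
the set of $\ell$-dimensional subspaces of $V$. Denote by $I(\ell,m)$ the set of
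$\ell$-subsets $\b=\{\b_1<\dots<\b_\ell\}$ of $\{1,\dots,m\}$, ordered by
$\b\le\g$ if $\b_i\le\g_i$ for all $i$. Every $W\in G_\ell(V)$ has, for a unique
$\g\in I(\ell,m)$, a unique basis of the form
\begin{equation}
\label{eq:echelon}
u_a = e_a + \sum_{j<a,\ j\notin\g} x_{aj}\,e_j \qquad (a\in\g).
\end{equation}
The subspaces with a given $\g$ make up the {\em Schubert cell} $\Omega^\circ_\g$,
an affine space of dimension $\delta_\g=\sum_i(\g_i-i)$ with coordinates $x_{aj}$.
An alternating $\ell$-form on $V$ can be written as $f=\sum_\b f_\b\,p_\b$, where
the {\em Pl\"ucker coordinate} $p_\b$ is the minor on the columns $\b$. It defines
a function $W\mapsto f(u_{\g_1},\dots,u_{\g_\ell})$ on $G_\ell(V)$. These functions
form the {\em Grassmann code} $C(\ell,m)$ of Ryan \cite{Ry} and Nogin \cite{N}, and
Nogin showed that
\begin{equation}
\label{eq:nogin}
d\left(C(\ell,m)\right)=q^{\ell(m-\ell)}.
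\end{equation}
Restriction to the Schubert variety $\Omega_\a=\bigcup_{\g\le\a}\Omega^\circ_\g$
gives the {\em Schubert code} $C_\a(\ell,m)$ of Ghorpade and Lachaud \cite{GL}. Its
length, dimension and minimum distance are
\begin{equation}
\label{eq:nkd}
n_\a=\sum_{\g\le\a}q^{\delta_\g},\qquad
k_\a=\vert\{\b:\b\le\a\}\vert \qquad\text{and}\qquad d_\a=q^{\delta_\a}.
\end{equation}
For the first two formulae, see Ghorpade and Tsfasman \cite{GT}. The third was
proved in \cite{GT} for Schubert divisors and by Xiang \cite{X} in general; see
also \cite{GS}. Restriction to the largest cell alone gives the {\em affine
Grassmann code} of Beelen, Ghorpade and H{\o}holdt \cite{BGH}.

Much less is known about decoding. Beelen and Singh \cite{BS} used lines in the
Grassmannian to build a majority logic decoder for $C(\ell,m)$. Its complexity is
quadratic in $n$, and for $\ell\le m-\ell$ and large $q$ it corrects about
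$$
d/2^{\ell+1}
$$
errors. Singh \cite{S} adapted the method to Schubert codes with $\ell=2$, and
reached half the minimum distance, or nearly so, when $\a_1$ is $2$ or $3$.
Pi\~nero and Singh \cite{PS} corrected $\lfloor(d-1)/2\rfloor$ errors for $C(2,m)$
by projecting onto subcodes of Reed--Solomon codes. For affine Grassmann codes with
$q\ge3$, a recent decoder of Pi\~nero Gonz\'alez, Singh and Yadav \cite{PSY} again
corrects about $d/2^{\ell+1}$ errors when $q$ is large. As far as we know, the
unique decoding problem has remained open for all three families when
$3\le\ell\le m-3$.

As for list decoding, an alternating form, viewed as a function on $V^\ell$, lies
in a Reed--Muller code of order $\ell$, and also in a tensor product of $\ell$
Hadamard codes. For fixed $q$ and $\ell$, these larger codes have bounded lists up
to their own minimum distance. This is due to Gopalan, Klivans and Zuckerman
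\cite{GKZ} and Bhowmick and Lovett \cite{BL} for Reed--Muller codes over prime
fields, and to Gopalan, Guruswami and Raghavendra \cite{GGR} for the tensor product.
The relative radius so obtained is at most $(1-1/q)^\ell$, which tends to $0$ as
$\ell$ grows. The relative distance of the alternating forms on $V^\ell$ is
\begin{equation}
\label{eq:eta}
\eta_\ell:=\prod_{i=1}^{\ell}\left(1-q^{-i}\right)>\frac14 ,
\end{equation}
and this is strictly larger as soon as $\ell\ge2$.

The paper is arranged as follows. In Section \ref{sec1}, we solve the unique
decoding problem, in $n^{1+o(1)}$ steps and for all values of the parameters, for
Grassmann, Schubert and affine Grassmann codes (Theorem \ref{thm:unique} and
Corollary \ref{cor:unique}). In Section \ref{sec2}, we show that a ball of radius
$(1-\e)d$ contains at most $L(\e)$ words of $C(\ell,m)$, where $L(\e)$ does not
depend on $q$, $\ell$ or $m$ (Theorem \ref{thm:size}). The radius cannot be raised
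to $d$. In Section \ref{sec3}, the two results are combined to compute these lists
in polynomial time (Theorem \ref{thm:list}).

Our starting point is the idea of \cite{GT} that the parameters of a Schubert code
can be read off from the cell decomposition: in \eqref{eq:nkd}, one and the same
ordered set labels the blocks of positions and the message symbols. We turn this
into a decoder. The coefficients $f_\b$ are found in increasing order, and each cell
$\Omega^\circ_\g$ with $\g\ge\b$ casts a weighted vote for the value of $f_\b$.
Since the cells are disjoint, no error is counted twice.

Several of the other ingredients are adapted from elsewhere. Finding coefficients
one at a time goes back to Reed \cite{Re}, and attaching reliabilities to
intermediate decisions to Forney \cite{F}; Kim and Kopparty \cite{KK} combined the
two for Reed--Muller codes on product sets. Specializing all entries outside a
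square submatrix is a device of \cite{BGH}. Identifying a member of a list by its
restriction to a small random subset is familiar from \cite{STV}, \cite{GKZ} and
\cite{GGR}, and sunflowers have been used to bound lists of low degree polynomials
by Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS}.

\section{Unique decoding of Schubert codes}
\label{sec1}

Fix integers $\ell,m$ with $1\le\ell\le m$. It costs nothing to work with an
arbitrary union of cells. So let $B$ and $\Gamma$ be nonempty subsets of $I(\ell,m)$
such that every $\b\in B$ satisfies $\b\le\g$ for some $\g\in\Gamma$. Let
$C(B,\Gamma)$ be the code obtained by evaluating the forms $\sum_{\b\in B}f_\b p_\b$
on $\bigcup_{\g\in\Gamma}\Omega^\circ_\g$, and let $\Vert p_\b\Vert$ be the weight of
$p_\b$ in this code. By \eqref{eq:echelon}, $p_\b$ vanishes on $\Omega^\circ_\g$
unless $\b\le\g$. In particular, $C_\a(\ell,m)$ is the case
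$B=\Gamma=\{\b:\b\le\a\}$.

We need a definition and three lemmas. A {\em vote} for an unknown element $c$ of
some set is a pair $(y,\rho)$, where the {\em candidate} $y$ lies in that set and
$\rho$ is a nonnegative integer. Its {\em score} is $\rho$ if $y=c$, and $-\rho$
otherwise. The decoder sees the votes but not their scores. Note that a vote of
positive score has the right candidate.

\begin{lemma}
\label{lem:votes}
Votes can be combined in the following ways.
\begin{enumerate}
\item[(i)] From votes for $c$ with scores $\sigma_1,\dots,\sigma_r$, one can compute,
in linear time, a vote for $c$ with score at least $\sigma_1+\dots+\sigma_r$.
\item[(ii)] From votes for $c_1,\dots,c_r$ with scores $\sigma_1,\dots,\sigma_r$, one
can compute, in linear time, a vote for $(c_1,\dots,c_r)$ with score at least
$\min_j\sigma_j$.
\item[(iii)] Let $c\in\Fq$ and $z\in\Fq^r$ be unknown. Suppose that for every
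$x\in\Fq^r$ we have a vote for $cx+z$ with score at least $D-\tau_x$, where
$\tau_x\ge0$. Then one can compute, in $O(rq^{r+1})$ steps, a vote for $c$ with score
at least $(q^r-1)D-\sum_x\tau_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we use the cancellation rule of Boyer and Moore \cite{BM}. It is enough to
merge two votes $(y,\rho)$ and $(y',\rho')$ with $\rho\ge\rho'$. Take $(y,\rho+\rho')$
if $y=y'$, and $(y,\rho-\rho')$ if not. The new score is the sum of the old ones,
except when $y$, $y'$ and $c$ are all different, in which case it is
$\rho'-\rho\ge-\rho-\rho'$.

For (ii), take $\left((y_1,\dots,y_r),\min_j\rho_j\right)$. If every $y_j$ is right,
the score is $\min_j\sigma_j$. If some $y_j$ is wrong, the score is at least
$-\rho_j=\sigma_j$.

For (iii), let $(y_x,\rho_x)$ be the given votes, and put
$$
N(c',z')=\sum_{x\,:\ y_x=c'x+z'}\rho_x \qquad\text{and}\qquad
N(c')=\max_{z'}N(c',z').
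$$
For each $c'$, these numbers are found by tabulating the vectors $y_x-c'x$. Let
$\hat c$ maximize $N(c')$, and output the vote
$\left(\hat c,\ N(\hat c)-\max_{c'\ne\hat c}N(c')\right)$. Whether or not $\hat c=c$,
its score is at least $N(c)-\max_{c'\ne c}N(c')$. Now if $c'\ne c$, then for any $z'$
the maps $cx+z$ and $c'x+z'$ agree at exactly one point $x_0$. This point contributes
nothing to $N(c,z)-N(c',z')$, and every other $x$ contributes at least the score of
its vote. Hence
$$
N(c,z)-N(c',z')\ge\sum_{x\ne x_0}(D-\tau_x)\ge(q^r-1)D-\sum_x\tau_x,
$$
which proves (iii).
\end{proof}

By a {\em shape} of order $h\ge0$ we mean a sequence of integers
$r_1\le\dots\le r_h$ with $i\le r_i\le h$ for all $i$. It determines the space
$\MM=\MM(r_1,\dots,r_h)$ of $h\times h$ matrices over $\Fq$ whose $(i,j)$th entry is
zero for $j>r_i$. Choosing the rows from the top, we see that the number of
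invertible matrices in $\MM$ is
\begin{equation}
\label{eq:D}
D(\MM)=\prod_{i=1}^h\left(q^{r_i}-q^{i-1}\right).
\end{equation}
The minor of order $0$ is understood to be the constant $1$.

\begin{lemma}
\label{lem:det}
Let $\MM$ be as above, and let $F$ be an unknown function on $\MM$ of the form
\begin{equation}
\label{eq:F}
F(X)=c\det X+(\text{a linear combination of minors of $X$ of order}<h).
\end{equation}
From a received word of defect $\tau$ relative to $F$, one can compute a vote for
$c$ with score at least $D(\MM)-\tau$. The number of steps is $h!\,\vert\MM\vert$
times a fixed polynomial in $h$ and $\log q$.
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=0$, there is a single position. We output $(y,1)$ if
the symbol $y$ was received, and $(0,0)$ if it was erased.

Let $h=1$, so that $F(x)=cx+z$ and $D(\MM)=q-1$. Lemma \ref{lem:votes}(iii) would
apply, but the following is faster. Let $P\subseteq\Fq^2$ be the graph of the unerased
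part of the received word, and let $\tau(\Lambda)$ be the defect relative to an affine
function $\Lambda$. Distinct affine functions differ in at least $q-1$ places, and so
\begin{equation}
\label{eq:two}
\tau(\Lambda)+\tau(\Lambda')\ge2(q-1)\qquad\text{for }\Lambda\ne\Lambda'.
\end{equation}
If some $\Lambda$ has $\tau(\Lambda)<q-1$, then it is unique, and we output its slope
together with the number $q-1-\tau(\Lambda)$. Otherwise we output $(0,0)$. The score
is at least $q-1-\tau$ in every case; when $\Lambda\ne F$, this follows from
\eqref{eq:two}. It remains to find $\Lambda$. The inequality $\tau(\Lambda)<q-1$
implies that $\vert P\vert\ge2$ and that the graph of $\Lambda$ contains more than
half of $P$. A set of at least two points has at most three such majority lines,
because two lines share at most one point. Moreover, if $\vert P\vert\ge4$ and $P$ is
split into two nearly equal parts, then a majority line of $P$ is a majority line of
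one of the parts. So the majority lines are found recursively in $O(q\log q)$ steps.

Now let $h\ge2$ and $r=r_1$. Write the first row of $X$ as $(x,0)$ with $x\in\Fq^r$.
Let $Y$ be the matrix of the other rows, and $Y_j$ the result of deleting its $j$th
column. Expand along the first row every minor in \eqref{eq:F} that involves this
row. For fixed $x$, we get
$$
F=\sum_{j=1}^h(-1)^{j-1}(cx_j+z_j)\det Y_j
+(\text{a combination of minors of $Y$ of order}<h-1),
$$
where $x_j=0$ for $j>r$. The constants $z_j$ come from the minors of order $h-1$ in
\eqref{eq:F} that avoid the first row, and hence they do not depend on $x$.

Let $\tau_x$ be the defect on the matrices with first row $(x,0)$. Fix $x$ and
$j\le r$. All $h-1$ entries in the $j$th column of $Y$ are free. Once they are fixed,
$Y_j$ ranges over $\MM'=\MM(r_2-1,\dots,r_h-1)$, and $F$ becomes
$(-1)^{j-1}(cx_j+z_j)\det Y_j$ plus a combination of smaller minors of $Y_j$. Apply
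the induction hypothesis to each of the $q^{h-1}$ values of this column, and merge
the votes by Lemma \ref{lem:votes}(i). After correcting the sign, we have a vote for
$cx_j+z_j$ with score at least $q^{h-1}D(\MM')-\tau_x$. Doing this for $j=1,\dots,r$
and using Lemma \ref{lem:votes}(ii), we get a vote for $cx+(z_1,\dots,z_r)$ whose
score obeys the same bound. Lemma \ref{lem:votes}(iii) now yields a vote for $c$ with
score at least
$$
(q^r-1)\,q^{h-1}D(\MM')-\sum_x\tau_x=D(\MM)-\tau .
$$

Finally, there are $rq^{r+h-1}$ recursive calls, and
$\vert\MM\vert=q^{r+h-1}\vert\MM'\vert\ge q^{r+1}$. Thus the cost per position for
$\MM$ is at most $h$ times that for $\MM'$, plus a polynomial in $h$ and $\log q$.
This gives the stated number of steps.
\end{proof}

The next lemma shows that the situation of Lemma \ref{lem:det} occurs in every cell.
Given $\b\le\g$, write $\g\setminus\b=\{a_1<\dots<a_h\}$ and
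$\b\setminus\g=\{j_1<\dots<j_h\}$, and consider the matrix
$$
X_{\b\g}=\left(x_{a_ij_k}\right)_{1\le i,k\le h}
$$
of coordinates on $\Omega^\circ_\g$, where $x_{aj}=0$ for $j>a$. Its $i$th row has
$r_i=\vert\{k:j_k<a_i\}\vert$ free entries. The relation $\b\le\g$ says that every
initial segment of $\{1,\dots,m\}$ contains at least as many elements of $\b$ as of
$\g$. Hence $r_i\ge i$, and $(r_1,\dots,r_h)$ is a shape. By a {\em $\b$-block} of
$\Omega^\circ_\g$ we mean a subset obtained by fixing all the coordinates outside
$X_{\b\g}$. The $\b$-blocks partition the cell, and each is a copy of
$\MM(r_1,\dots,r_h)$.

\begin{lemma}
\label{lem:cell}
Let $\b\le\g$. Then $p_\b=\pm\det X_{\b\g}$ on $\Omega^\circ_\g$. More generally,
suppose $f$ is an alternating $\ell$-form with $f_{\b'}=0$ for all $\b'<\b$. Then on
each $\b$-block of $\Omega^\circ_\g$ we have
$$
f=\pm f_\b\det X_{\b\g}+(\text{a linear combination of smaller minors of }X_{\b\g}),
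$$
with an explicit sign that depends only on $\b$ and $\g$.
\end{lemma}

\begin{proof}
In the matrix with rows $u_a$, the columns indexed by $\b\cap\g$ are unit vectors.
This gives the first assertion. On a $\b$-block, the vectors $u_a$ with $a\in\b\cap\g$
are constant, while $u_{a_i}$ is a constant vector plus $\sum_kx_{a_ij_k}e_{j_k}$.
Since $f$ is multilinear and alternating, $f(u_{\g_1},\dots,u_{\g_\ell})$ expands as a
linear combination of minors of $X_{\b\g}$. The coefficient of the full determinant is
the value of $f$ on the tuple obtained by replacing each $u_{a_i}$ by $e_{j_i}$.

The other vectors of this tuple satisfy $u_a\in e_a+A_{a-1}$. Expand them in the
standard basis. The choice of $e_a$ in every $u_a$ gives $\pm f_\b$, the sign being that
of the permutation which sorts the indices. Any other choice either repeats an index
and gives $0$, or gives a multiple of $f_{\b'}$, where $\b'$ arises from $\b$ by lowering
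some of its elements. In the latter case $\b'<\b$, and so $f_{\b'}=0$.
\end{proof}

\begin{theorem}
\label{thm:unique}
The code $C(B,\Gamma)$ has dimension $\vert B\vert$ and minimum distance
$$
d=\min_{\b\in B}\Vert p_\b\Vert.
$$
There is a deterministic algorithm which recovers the transmitted form from any
received word of defect less than $d$. If $n$ is the length of the code, the number of
steps is at most
\begin{equation}
\label{eq:time}
n\exp\left(O\left(\sqrt{\log n}\,\log\log n\right)\right)=n^{1+o(1)},
\end{equation}
with an absolute implied constant. For fixed $\ell$, it is $n(\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
Put $w=\min_{\b\in B}\Vert p_\b\Vert$, which is positive by Lemma \ref{lem:cell} and
\eqref{eq:D}. Suppose $f$ was sent and the defect is $\tau<w$. We go through $B$ in
order of increasing $\delta_\b$. Whenever a coefficient $f_\b$ has been found, we
subtract $f_\b p_\b$ from $f$ and from the unerased symbols of the received word; this
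does not change the defect. So, on reaching $\b$, we may assume that $f_{\b'}=0$ for all
$\b'<\b$.

Consider the $\b$-blocks of all the cells $\Omega^\circ_\g$ with $\g\in\Gamma$ and
$\g\ge\b$. By Lemmas \ref{lem:det} and \ref{lem:cell}, each block provides a vote for
$f_\b$ with score at least
$$
(\text{weight of $p_\b$ on the block})-(\text{defect on the block}).
$$
The blocks are disjoint and they cover the support of $p_\b$. Therefore
Lemma \ref{lem:votes}(i) produces a vote with score at least $\Vert p_\b\Vert-\tau>0$,
and its candidate is $f_\b$.

Thus $f$ is recovered whenever $\tau<w$. If a nonzero form in the span of the $p_\b$,
$\b\in B$, had weight less than $w$, then erasing its support would give a word of
defect less than $w$ relative both to this form and to $0$, which is impossible. Hence
the dimension is $\vert B\vert$ and $d=w$.

If $h$ is the largest order of a matrix $X_{\b\g}$ that occurs, then the number of steps
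is at most $\vert B\vert\,h!\,n$ times a fixed polynomial in $m$ and $\log q$. Let
$\nu=\max_{\g\in\Gamma}\delta_\g$, so that $q^\nu\le n$; we may assume that $\nu\ge1$.
Every member of $B\cup\Gamma$ contains all indices $\le\ell-\nu$ and no index
$>\ell+\nu$. These indices can be discarded, and so we may take $m\le2\nu$. Next,
$h(h+1)/2\le r_1+\dots+r_h\le\nu$. Lastly, the numbers $\b_i-i$ form a partition of
$\delta_\b\le\nu$, whence $\vert B\vert\le\exp(O(\sqrt\nu))$ by the standard bound for
the partition function. This proves \eqref{eq:time}. For fixed $\ell$, we use instead
$h\le\ell$ and $\vert B\vert\le m^\ell$.
\end{proof}

\begin{corollary}
\label{cor:unique}
For all $q$, $\ell$, $m$ and $\a$, one can correct $\lfloor(q^{\delta_\a}-1)/2\rfloor$
errors in the Schubert code $C_\a(\ell,m)$, deterministically and in $n^{1+o(1)}$ steps.
Likewise, one can correct $\lfloor(d-1)/2\rfloor$ errors in every Grassmann code and
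every affine Grassmann code.
\end{corollary}

\begin{proof}
For the first assertion, take $B=\Gamma=\{\b:\b\le\a\}$ and use \eqref{eq:nkd}. If
$\theta$ is the largest element of $I(\ell,m)$, then the Grassmann code is the case
$\a=\theta$, and the affine Grassmann code is $C\left(I(\ell,m),\{\theta\}\right)$.
\end{proof}

\begin{remark}
\label{rem:klein}
For the first coefficient $f_{\{1,2\}}$ in $C(2,4)$, the weights of $p_{\{1,2\}}$ on the
six cells are
$$
1,\quad q-1,\quad q^2-q,\quad q^2-q,\quad q^3-q^2\quad\text{and}\quad(q^2-1)(q^2-q).
$$
Their sum is exactly $d=q^4$, and so the argument needs the vote of every cell.
Theorem \ref{thm:unique} also covers the Schubert union codes of \cite{HJR} and the affine
Grassmann codes of any given level of \cite{BGH2}.
\end{remark}

\section{List size of Grassmann codes}
\label{sec2}

From now on, there are no erasures, $0<\e<1$, and random choices are uniform. It is
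convenient to drop coordinates and to allow $0\le\ell\le m$. A received word $R$ for
$C(\ell,m)$ assigns to each $W\in G_\ell(V)$ an element $R_W$ of the one-dimensional space
$\wedge^\ell W^*$, and the codeword of $f\in\wedge^\ell V^*$ consists of the restrictions
$f\vert_W$. For $Y\subseteq G_\ell(V)$, let $\Delta_Y(f)$ be the proportion of $W\in Y$
with $f\vert_W\ne R_W$. We write $[j]=(q^j-1)/(q-1)$.

Given subspaces $U\subseteq Z$ of dimensions $\ell-s$ and $\ell+t$, where $s,t\ge0$, the set
$$
[U,Z]=\{W\in G_\ell(V):U\subseteq W\subseteq Z\}
$$
will be called an {\em interval of type $(s,t)$}. Let $\iota_Uf$ denote the contraction of
$f$ with a fixed basis of $U$. The map $f\mapsto\iota_Uf$ identifies the restrictions of
codewords to $[U,Z]$ with the alternating $s$-forms on $Z/U$. So the restricted code is
equivalent to $C(s,s+t)$. By passing to annihilators, it is also equivalent to $C(t,s+t)$.
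By \eqref{eq:nogin} and \eqref{eq:eta}, its relative minimum distance is
\begin{equation}
\label{eq:mu}
\mu(s,t)=\frac{q^{st}}{\vert G_s(\Fq^{s+t})\vert}=\frac{\eta_s\eta_t}{\eta_{s+t}}>\frac14,
\end{equation}
and this is a nonincreasing function of $s$ and of $t$.

For an interval $Y$ of type $(s,t)$, let $\LL_\e(Y)$ be the set of words of the restricted
code within distance $(1-\e)q^{st}$ of $R\vert_Y$, that is, with
$\Delta_Y\le(1-\e)\mu(s,t)$. We put $\LL_\e=\LL_\e([0,V])$. Let $L(\ell,\e)$ be the
supremum of $\vert\LL_\e\vert$ over all $q$, $m$ and $R$. Then
\begin{equation}
\label{eq:dual}
\vert\LL_\e(Y)\vert\le\min\{L(s,\e),\,L(t,\e)\}.
\end{equation}

We shall first prove that $L(\ell,\e)$ is finite, and then use both bounds in
\eqref{eq:dual} to remove the dependence on $\ell$. In both proofs, we need the following
form of Markov's inequality: for a random variable $T\ge0$, and for $\mu>0$ and
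$0<\lambda<1/2$,
\begin{equation}
\label{eq:markov}
\EE\,T\le(1-2\lambda)\mu\quad\Longrightarrow\quad\Pr\left[T\le(1-\lambda)\mu\right]\ge\lambda.
\end{equation}
For an alternating $s$-form $g$ on a space $E$, where $s\ge1$, let
$\ker g=\{v\in E:\iota_vg=0\}$, and let $S(g)\subseteq E^*$ be the annihilator of $\ker g$.
As $g$ is induced by a form on $E/\ker g$, we have $g\in\wedge^sS(g)$. In particular,
$\dim S(g)\ge s$ if $g\ne0$. Part (i) of the next lemma is Nogin's argument for
\eqref{eq:nogin}, and part (iii) is a standard second moment estimate.

\begin{lemma}
\label{lem:random}
Let $E$ be a vector space of dimension $s+t$ over $\Fq$, with $s\ge1$, and let $g$ be a
nonzero alternating $s$-form on $E$.
\begin{enumerate}
\item[(i)] For $0\le j\le s$, the contraction of $g$ with $j$ independently chosen random
vectors is nonzero with probability at least $\prod_{i=s-j+1}^s(1-q^{-i})$. The same holds
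for its contraction with a random $j$-dimensional subspace.
\item[(ii)] The form $g$ vanishes on a random hyperplane of $E$ with probability at most
$q^{-t}$.
\item[(iii)] Let $t\ge1$, and let $\phi$ be a function on $G_s(E)$ with values between $0$
and $1$. Let $\bar\phi$ be its mean, and $\phi_H$ its mean on $G_s(H)$. Then
$\EE\,\vert\phi_H-\bar\phi\vert\le q^{-(t-1)/2}$ for a random hyperplane $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A random vector lies in the kernel of a nonzero $i$-form with probability at most $q^{-i}$.
Contracting one vector at a time, we get the first assertion of (i). The second follows
since linearly dependent vectors give the contraction $0$.

For (ii), note that $g$ vanishes on the hyperplane $x=0$ if and only if $x\wedge g=0$. The
solutions $x\in E^*$ form a subspace, and $g$ is divisible by the exterior product of a
basis of it. Its dimension is thus at most $s$, and the probability is at most
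$[s]/[s+t]\le q^{-t}$.

For (iii), use the inner product given by the uniform probability measure on $G_s(E)$. A
random $W\in G_s(E)$ lies in a given hyperplane with probability $\pi=[t]/[s+t]$, and in two
given distinct hyperplanes with probability $\pi'=\pi\,[t-1]/[s+t-1]\le\pi^2$. Let $\xi_H$ be
the indicator function of $G_s(H)$ minus $\pi$. The Gram matrix of the $\xi_H$ is
$(\pi-\pi')I-(\pi^2-\pi')J$, where $J$ is the matrix of ones, and so its eigenvalues are at
most $\pi$. Hence $\sum_H\langle\phi,\xi_H\rangle^2\le\pi$. As
$\phi_H-\bar\phi=\langle\phi,\xi_H\rangle/\pi$, we obtain
$$
\EE\,(\phi_H-\bar\phi)^2\le\frac{1}{\pi\,[s+t]}=\frac1{[t]}\le q^{-(t-1)},
$$
and (iii) follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lem:sunflower}
Let $\ell\ge1$, and let $g_1,\dots,g_P$ be alternating $\ell$-forms on $V$. Suppose there is a
subspace $K$ of $V^*$, properly contained in each $S(g_i)$, such that $S(g_i)\cap S(g_j)=K$ for
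$i\ne j$. Then for any function $T:V^\ell\to\Fq$ and a random ${\bf v}\in V^\ell$, we have
$$
\frac1P\sum_{i=1}^P\Pr\left[g_i({\bf v})\ne T({\bf v})\right]\ge\eta_\ell-\frac1{\sqrt P}.
$$
\end{lemma}

\begin{proof}
Let $\kappa$ be the collection of values taken by the elements of $K$ on $v_1,\dots,v_\ell$.
We claim that for every function $y(\kappa)$ with values in $\Fq$ and every $i$,
\begin{equation}
\label{eq:core}
\Pr\left[g_i({\bf v})\ne y(\kappa)\right]\ge\eta_\ell .
\end{equation}
Choose a basis $x_1,\dots,x_m$ of $V^*$ such that the span of $x_2,\dots,x_m$ contains $K$ but
not $S(g_i)$. Then $g_i=x_1\wedge g'+g''$, where $g'$ and $g''$ involve only $x_2,\dots,x_m$,
and $g'\ne0$. Fix the values of $x_2,\dots,x_m$ on $v_1,\dots,v_\ell$. Then $g''({\bf v})$ and
$y(\kappa)$ are constant, while $(x_1\wedge g')({\bf v})$ is a linear function of
$x_1(v_1),\dots,x_1(v_\ell)$. A linear function takes no value more often than $0$. So the left
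side of \eqref{eq:core} is at least $\Pr[(x_1\wedge g')({\bf v})\ne0]$, and the claim follows
from Lemma \ref{lem:random}(i).

For $i\ne j$, a basis of $K$ and its completions to bases of $S(g_i)$ and of $S(g_j)$ together
form a linearly independent set. Hence the $g_i({\bf v})$ are pairwise independent given
$\kappa$. For $y\in\Fq$, let $N_y$ be the proportion of indices $i$ with $g_i({\bf v})=y$, and
let $\bar N_y$ be its conditional expectation given $\kappa$. By pairwise independence,
$$
\EE\sum_y(N_y-\bar N_y)^2\le\frac1{P^2}\sum_i\sum_y\Pr[g_i({\bf v})=y]=\frac1P .
$$
Applying \eqref{eq:core} to a value $y(\kappa)$ that maximizes $\bar N_y$, we get
$\EE\max_y\bar N_y\le1-\eta_\ell$. Therefore $\EE\max_yN_y\le1-\eta_\ell+P^{-1/2}$. Since
$N_{T({\bf v})}\le\max_yN_y$, the lemma is proved.
\end{proof}

We recall the sunflower lemma of Erd\H{o}s and Rado \cite{ER}: among more than $M!\,P^M$
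distinct sets, each with at most $M$ elements, there are $P+1$ whose pairwise intersections
are all equal.

\begin{proposition}
\label{prop:fixed}
The number $L(\ell,\e)$ is finite for all $\ell\ge0$ and $0<\e<1$.
\end{proposition}

\begin{proof}
We use induction on $\ell$. Clearly $L(0,\e)=1$. Let $\ell\ge1$ and $L'=L(\ell-1,\e/2)$, and
choose integers $M\ge8L'/\e^2$ and $P>16/\e^2$. Suppose, if possible, that
\begin{equation}
\label{eq:big}
\vert\LL_\e\vert>M^{M+1}M!\,P^M.
\end{equation}

Let $U$ be a random one-dimensional subspace of $V$. For $f\in\LL_\e$, the expectation of
$\Delta_{[U,V]}(f)$ is $\Delta_{[0,V]}(f)\le(1-\e)\mu(\ell-1,m-\ell)$. By \eqref{eq:markov}, the
restriction of $f$ lies in $\LL_{\e/2}([U,V])$ with probability at least $\e/2$. Let $a_U$ be the
proportion of $f\in\LL_\e$ for which this happens. The set $\LL_{\e/2}([U,V])$ has at most $L'$
elements. So for independent random $f,f_0\in\LL_\e$, the Cauchy--Schwarz inequality gives
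$$
\Pr\left[U\subseteq\ker(f-f_0)\right]\ge\frac{\EE\,a_U^2}{L'}\ge\frac{\e^2}{4L'}\ge\frac2M .
$$
We can therefore fix $f_0$ in such a way that, for at least $\vert\LL_\e\vert/M$ of the forms
$f\in\LL_\e$, the kernel of $g=f-f_0$ contains $U$ with probability at least $1/M$. This
probability is at most $1/\vert S(g)\vert$, and so $\vert S(g)\vert\le M$ for these $g$.

A subspace of $V^*$ with $q^r\le M$ elements equals $S(g)$ for at most
$q^{\binom r\ell}\le(q^r)^{2^r}\le M^M$ forms $g$. By \eqref{eq:big}, more than $M!\,P^M$ distinct
subspaces $S(g)$ occur. By the sunflower lemma, some $P+1$ of them have a common pairwise
intersection $K$, and at most one of these is $K$ itself. We thus obtain
$f_1,\dots,f_P\in\LL_\e$ such that the forms $g_i=f_i-f_0$ satisfy the hypothesis of
Lemma \ref{lem:sunflower}.

Define $R({\bf v})=R_W({\bf v})$ if $v_1,\dots,v_\ell$ is a basis of $W$, and $R({\bf v})=0$ if
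these vectors are dependent. Each $W$ has $q^{\ell^2}\eta_\ell$ ordered bases, and so
$$
\Pr\left[f_i({\bf v})\ne R({\bf v})\right]
\le\frac{(1-\e)\,q^{\ell(m-\ell)}\,q^{\ell^2}\eta_\ell}{q^{m\ell}}=(1-\e)\eta_\ell .
$$
Lemma \ref{lem:sunflower}, with $T=R-f_0$, now gives $P^{-1/2}\ge\e\eta_\ell>\e/4$. This
contradicts the choice of $P$.
\end{proof}

The bound just obtained grows very fast with $\ell$. We now show that the lists themselves
do not.

\begin{theorem}
\label{thm:size}
For every $\e$ with $0<\e<1$, there is a constant $L(\e)$ such that, for all $q$, $\ell$ and $m$,
every Hamming ball of radius $(1-\e)q^{\ell(m-\ell)}$ contains at most $L(\e)$ codewords of
$C(\ell,m)$.
\end{theorem}

\begin{proof}
Choose a positive integer $s$ with $2^{1-s}\le\e/8$, put $L_0=L(s,\e/4)$, and then choose a
positive integer $t_0$ with
\begin{equation}
\label{eq:t0}
7\cdot2^{-t_0/2}+L_0\,2^{-t_0}\le\e/16 .
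\end{equation}
These numbers depend only on $\e$. Let $b=m-\ell$ and $\mu=\mu(\ell,b)$. If $\ell\le s$ or
$b\le t_0$, then \eqref{eq:dual} and Proposition \ref{prop:fixed} bound $\vert\LL_\e\vert$ in
terms of $\e$. So assume that $\ell>s$ and $b>t_0$. We shall prove that
$\vert\LL_\e\vert\le2L(t_0,\e/2)$.

Choose a flag $V=Z_b\supset Z_{b-1}\supset\dots\supset Z_{t_0}$ by taking for $Z_t$ a random
hyperplane of $Z_{t+1}$. Thus $\dim Z_t=\ell+t$. Let $f\in\LL_\e$ and put
$\Delta_t=\Delta_{[0,Z_t]}(f)$. For $t_0\le t<b$, let $\Delta'_t$ be the mean of
$\Delta_{[U,Z_{t+1}]}(f)$ over $U\in G_{\ell-s}(Z_t)$. Call such a $U$ {\em ambiguous} for $f$ if
some element of $\LL_{\e/4}([U,Z_{t+1}])$ agrees with $f$ on $[U,Z_t]$ but not on $[U,Z_{t+1}]$.
Let $a_t$ be the proportion of ambiguous $U$ in $G_{\ell-s}(Z_t)$.

We estimate these quantities for fixed $Z_{t+1}$. The mean of $\Delta_{[U,Z_{t+1}]}(f)$ over all
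$U\in G_{\ell-s}(Z_{t+1})$ is $\Delta_{t+1}$. Applying Lemma \ref{lem:random}(iii) on
$G_\ell(Z_{t+1})$ and on $G_{\ell-s}(Z_{t+1})$, we get
$$
\EE\,\vert\Delta_t-\Delta_{t+1}\vert\le q^{-t/2}\qquad\text{and}\qquad
\EE\,\vert\Delta'_t-\Delta_{t+1}\vert\le q^{-t/2}.
$$
A random pair $U\subseteq Z_t$ can also be obtained by choosing $U\in G_{\ell-s}(Z_{t+1})$ first,
and then a hyperplane $Z_t/U$ of the space $Z_{t+1}/U$, which has dimension $s+t+1$. For $U$ to be
ambiguous, one of at most $L_0$ nonzero $s$-forms, all determined before $Z_t$ is chosen, must
vanish on this hyperplane. So Lemma \ref{lem:random}(ii) gives $\EE\,a_t\le L_0\,q^{-t-1}$.

Say that $f$ is {\em regular} for the flag if
$$
\sum_{t=t_0}^{b-1}\left(\vert\Delta_t-\Delta_{t+1}\vert+\vert\Delta'_t-\Delta_{t+1}\vert+a_t\right)
<\frac\e8 .
$$
The expectation of this sum is at most the left side of \eqref{eq:t0}. Hence each $f\in\LL_\e$ is
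regular with probability at least $1/2$, and we can fix a flag for which at least half of the
elements of $\LL_\e$ are regular. Since $\Delta_b\le(1-\e)\mu$ and $\e/8<\e\mu/2$, a regular form
satisfies
\begin{equation}
\label{eq:regular}
\Delta_t\le(1-\e/2)\mu,\qquad\Delta'_t\le(1-\e/2)\mu\qquad\text{and}\qquad a_t<\e/8
\qquad(t_0\le t<b).
\end{equation}

We claim that distinct regular forms $f$ and $f'$ have distinct restrictions to $Z_{t_0}$.
Otherwise, there is some $t$ with $t_0\le t<b$ such that $g=f-f'$ vanishes on $Z_t$ but not on
$Z_{t+1}$. Pick $z\in Z_{t+1}\setminus Z_t$. Then $g'=(\iota_zg)\vert_{Z_t}$ is a nonzero
$(\ell-1)$-form. Let $U$ be a random element of $G_{\ell-s}(Z_t)$. By Lemma \ref{lem:random}(i),
$$
\Pr\left[\iota_Ug'=0\right]\le\sum_{i\ge s}q^{-i}\le2^{1-s}\le\e/8,
$$
and whenever $\iota_Ug'\ne0$, the forms $f$ and $f'$ differ on $[U,Z_{t+1}]$. On the other hand,
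$\mu\le\mu(s,t+1)$. So by \eqref{eq:markov} and the second inequality in \eqref{eq:regular}, the
restriction of $f$ lies in $\LL_{\e/4}([U,Z_{t+1}])$ with probability at least $\e/4$. As $f$ and
$f'$ always agree on $[U,Z_t]$, it follows that $U$ is ambiguous for $f'$ with probability at least
$\e/8$. This contradicts the third inequality in \eqref{eq:regular} for $f'$, and proves the claim.

By the first inequality in \eqref{eq:regular}, the restrictions of the regular forms belong to
$\LL_{\e/2}([0,Z_{t_0}])$. This interval has type $(\ell,t_0)$, and so by \eqref{eq:dual} there are
at most $L(t_0,\e/2)$ regular forms. The theorem follows.
\end{proof}

\begin{remark}
\label{rem:sharp}
The radius in Theorem \ref{thm:size} is the best possible. Every nonzero decomposable form has
weight $d$, and so the ball of radius $d$ about $0$ contains more than $n$ codewords. Further, if
$R$ has a single nonzero coordinate, then the $d$ decomposable forms that take the same value there
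are at distance $d-1$ from $R$. Thus $L(\e)\ge1/\e$ when $\e=1/d$. For comparison, take $q=2$ with
$\ell$ and $m-\ell$ large. Then unique decoding handles about $0.144\,n$ errors, the Johnson bound
gives bounded lists up to about $0.175\,n$ errors, and Theorem \ref{thm:size} does so up to about
$0.288\,n$ errors.
\end{remark}

\section{List decoding of Grassmann codes}
\label{sec3}

We keep the notation of the previous section and turn to the computation of $\LL_\e$. We begin with
a method that is efficient when $\ell$ and $m-\ell$ are of comparable size.

\begin{lemma}
\label{lem:small}
The list $\LL_\e$ can be computed deterministically in $L(\e)^2q^{O(m^2)}$ steps, with an absolute
implied constant.
\end{lemma}

\begin{proof}
There are $q^{O(m^2)}$ intervals. We compute $\LL_\e(Y)$ for all of them, by induction on $s+t$,
where $(s,t)$ is the type of $Y=[U,Z]$. If $s=0$ or $t=0$, then $Y$ is a single point and the list
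consists of the received symbol.

Let $s,t\ge1$ and $E=Z/U$, and let $f\in\LL_\e(Y)$, viewed as an $s$-form on $E$. A point of the
projective space of $E$ determines a subinterval of type $(s-1,t)$, and a hyperplane of $E$
determines one of type $(s,t-1)$. Call the point or hyperplane {\em good} if the restriction of $f$
lies in the list $\LL_\e$ of that subinterval, and {\em bad} otherwise.

Each element of $Y$ belongs to the subintervals of $[s]$ points. The subinterval of a bad point
contains more than $(1-\e)q^{(s-1)t}$ disagreements between $f$ and $R$, and $Y$ contains at most
$(1-\e)q^{st}$. So there are fewer than $[s]\,q^t=[s+t]-[t]$ bad points. Hence more than $[t]$ points
are good, and they span a subspace of $E$ of dimension at least $t+1$. In the same way, fewer than
$[t]\,q^s=[s+t]-[s]$ hyperplanes are bad, and so the good hyperplanes intersect in a subspace of
dimension at most $t-1$. It follows that some good point $\langle v\rangle$ lies outside some good
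hyperplane $H$.

For $v\notin H$, the map $f\mapsto(\iota_vf,f\vert_H)$ is an isomorphism
$$
\wedge^sE^*\longrightarrow\wedge^{s-1}(E/\langle v\rangle)^*\oplus\wedge^sH^*.
$$
So it suffices to run through all pairs $(\langle v\rangle,H)$ with $v\notin H$ and through the at
most $L(\e)^2$ pairs of elements of their lists, to compute the corresponding $s$-form in each case,
and to keep it if it lies in $\LL_\e(Y)$.
\end{proof}

In general, we apply Lemma \ref{lem:small} only to subspaces of dimension about $2\ell$. Following the
method of Sudan, Trevisan and Vadhan \cite{STV}, we use the resulting lists to remove most of the
errors. The remaining ones are left to the decoder of Section \ref{sec1}.

\begin{theorem}
\label{thm:list}
For every $\e$ with $0<\e<1$, there is a constant $c(\e)$ with the following property. For all $q$ and
$1\le\ell<m$, the set of codewords of $C(\ell,m)$ within distance $(1-\e)q^{\ell(m-\ell)}$ of a given
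word can be computed
\begin{enumerate}
\item[(i)] by a deterministic algorithm in $n^{c(\e)}$ steps, and
\item[(ii)] with probability at least $3/4$, by a randomized algorithm in $c(\e)\,n^{O(1)}$ steps, where
the exponent is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality, we may assume that $\ell\le b:=m-\ell$, so that $q^{\ell^2}\le q^{\ell b}\le n$. Let $t$ be
the least positive integer such that
\begin{equation}
\label{eq:t}
\frac{32}{\e}\,q^{-t/2}+L(\e/2)\,q^{-t}\le\frac1{20}.
\end{equation}
Either $t=1$ or, by minimality, both $q$ and $t$ are bounded in terms of $\e$. In both cases
$q^{t^2}\le c_1(\e)\,n$ for some constant $c_1(\e)$. Hence Lemma \ref{lem:small} computes
$\LL_{\e/2}([0,Z'])$ in $c_2(\e)\,n^{O(1)}$ steps for any subspace $Z'$ with
$\ell\le\dim Z'\le2\ell+t$. If $b\le t$, we take $Z'=V$ and discard the words that are too far from $R$.

Suppose now that $b>t$. Given a subspace $Z$ of dimension $\ell+t$, carry out the following for each
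$\varphi\in\LL_{\e/2}([0,Z])$. For every $W\in G_\ell(V)$, compute $\LL_{\e/2}([0,Z+W])$. If exactly one
of its elements extends $\varphi$, let $R^\varphi_W$ be the restriction of that element to $W$;
otherwise let $R^\varphi_W=0$. Apply the decoder of Corollary \ref{cor:unique} to the word $R^\varphi$,
and keep the result if it lies in $\LL_\e$. For one $Z$, all this takes $c_3(\e)\,n^{O(1)}$ steps.

We show that a given $f\in\LL_\e$ is found for at least half of the subspaces $Z$. Let $Z'$ be a random
subspace of any fixed dimension $\ge\ell+t$. Reaching $Z'$ through successive random hyperplanes and
using Lemma \ref{lem:random}(iii), we get
$$
\EE\left\vert\Delta_{[0,Z']}(f)-\Delta_{[0,V]}(f)\right\vert\le\sum_{j\ge t}q^{-j/2}\le4q^{-t/2}.
$$
If $f\vert_{Z'}\notin\LL_{\e/2}([0,Z'])$, then this deviation exceeds $\e/8$, by \eqref{eq:mu}. Thus
\begin{equation}
\label{eq:miss}
\Pr\left[f\vert_{Z'}\notin\LL_{\e/2}([0,Z'])\right]\le\frac{32}\e\,q^{-t/2}.
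\end{equation}
Similarly, by Lemma \ref{lem:random}(ii), a nonzero $\ell$-form on $Z'$ vanishes on a random subspace of
$Z'$ of dimension $\ell+t$ with probability at most $\sum_{j>t}q^{-j}\le q^{-t}$.

Now choose $Z$ and $W$ independently at random, and let $Z'=Z+W$. Given $\dim Z'$, the pair
$Z\subseteq Z'$ is uniformly distributed, because its distribution is invariant under $GL(V)$. Say that
$(Z,W)$ {\em fails} unless $f\vert_{Z'}$ lies in $\LL_{\e/2}([0,Z'])$ and is the only element of this list
that extends $f\vert_Z$. By the two estimates above and \eqref{eq:t}, the probability of failure is at most
$1/20$. So for all but a proportion $8/20$ of the subspaces $Z$, the pair $(Z,W)$ fails for fewer than $n/8$
subspaces $W$. By \eqref{eq:miss}, for all but a proportion $1/20$ of the $Z$, the form $\varphi=f\vert_Z$
lies in $\LL_{\e/2}([0,Z])$. When both conditions hold, $R^\varphi$ differs from the codeword of $f$ in fewer
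than $n/8<d/2$ places, and the decoder returns $f$. This happens for at least $11/20$ of the subspaces $Z$.

To obtain (ii), use $\lceil\log_2(4L(\e))\rceil$ independent random choices of $Z$. To obtain (i), try every
$Z$. There are at most $4q^{(\ell+t)b}\le4n^{t+1}$ of them, and $t$ is bounded in terms of $\e$.
\end{proof}

\begin{remark}
\label{rem:limits}
The constant $L(\e)$ given by our proof is computable but extremely large, so that Theorem \ref{thm:list} is
of theoretical interest only. We do not know whether $L(\e)$ can be bounded by a power of $1/\e$. Also, unlike
Theorem \ref{thm:unique}, the results of the last two sections concern only the Grassmann codes. Their proofs
use the action of the full group $GL(V)$ and the uniform bound \eqref{eq:mu}, and we make no claim about list
decoding for other Schubert codes or for affine Grassmann codes.
\end{remark}

\end{document}
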